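\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^N}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\h}{\mathfrak{h}_{s,1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The ball maximizes the sharp Hardy constant in $W^{s,1}$]{The ball maximizes the sharp Hardy constant in the Sobolev--Slobodecki\u{\i} space $W^{s,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

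\begin{abstract}
For every $N\ge2$ and $s\in(0,1)$, we compute the sharp constant in the fractional Hardy inequality with $p=1$ on the ball, and we prove that every other bounded convex or Lipschitz open set has a smaller constant. We also determine the exact range of the constant over bounded convex sets. The main tool is an optimal upper bound for the fractional perimeter of an open set in terms of its distance function. Finally, we show that the constant is attained on all bounded $C^1$ sets, and on each bounded convex set for $s$ close to $1$, while for every $N\ge3$ and every $s$ there is a bounded convex set on which it is not attained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical framework}

For an open set $\Omega\subsetneq\R^N$, always assumed non-empty, let $d_\Omega(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$. If $\Omega$ is convex and $p\in(1,\infty)$, then
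\[
\int_{\R^N}|\nabla u|^p\di x\ge\left(\frac{p-1}{p}\right)^p\int_\Omega\frac{|u|^p}{d_\Omega^p}\di x
\quad\text{for all } u\in C_0^\infty(\Omega),
\]
and the constant is optimal, see \cite{MMP98,MS97}. So the classical Hardy constant does not distinguish any convex set from the half-space $\mathbb H^N_+=\{x_N>0\}$. For $p=1$ it vanishes.

\subsection{Fractional framework}

For $s\in(0,1)$ and $p\in[1,\infty)$, we set
\[
[u]_{W^{s,p}(A)}^p=\int_A\int_A\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\di x\di y,
\qquad
\mathfrak h_{s,p}(\Omega)=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}
\frac{[u]^p_{W^{s,p}(\R^N)}}{\int_\Omega|u|^p\,d_\Omega^{-sp}\di x}.
\]
We call $\mathfrak h_{s,p}(\Omega)$ \emph{attained} if the quotient has a minimizer in $\mathcal W_0^{s,p}(\Omega)$, the completion of $C_0^\infty(\Omega)$ for $[\,\cdot\,]_{W^{s,p}(\R^N)}$.

For $p>1$, Brasco and Cinti \cite{BC18} proved that $\mathfrak h_{s,p}(\Omega)>0$ on convex sets. Bianchi, Brasco and Zagati \cite{BBZ24} showed that all convex sets have the constant of the half-space if $sp\ge1$ or $p=2$, and asked about the other exponents. Bianchi, Stefani and Zagati \cite{BSZ26} discovered that the picture changes at $p=1$. By \cite[Th.~1.1 and Lem.~2.1]{BSZ26},
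\begin{equation}\label{eq:H}
H_{N,s}:=\h(\mathbb H^N_+)=\frac4s\,C_{N,s},
\qquad
C_{N,s}=\frac12\int_{\Sp}|\theta_N|^s\di\theta=\pi^{\frac{N-1}2}\,\frac{\Gamma(\frac{1+s}2)}{\Gamma(\frac{N+s}2)},
\end{equation}
and $\frac12H_{N,s}\le\h(\Omega)\le H_{N,s}$ for convex $\Omega$. Their main result \cite[Th.~1.2]{BSZ26} states that
\begin{equation}\label{eq:interval}
\h(I)=2^{-s}H_{1,s}\quad\text{for every bounded open interval } I,
\end{equation}
that this constant is attained, and that
\begin{equation}\label{eq:limit}
\lim_{s\to1^-}\frac{\h(\Omega)}{H_{N,s}}=\frac12
\end{equation}
for every bounded open convex $\Omega\subset\R^N$ with $N\ge2$. They ask whether the constant is attained for $N\ge2$, and whether the ratio in \eqref{eq:limit} tends to $1$ as $s\to0^+$.

\subsection{The convex case}

Our aim is to replace \eqref{eq:limit} with optimal bounds for each fixed $s$. Let $\B$ be the open unit ball, and put
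\[
P_s(E)=[\one_E]_{W^{s,1}(\R^N)},\qquad V_s(\Omega)=\int_\Omega\frac{\di x}{d_\Omega^s}.
\]
As computed in the proof of \cite[Prop.~4.8]{BSZ26} from a formula of Garofalo \cite{G20},
\begin{equation}\label{eq:lambda}
\lambda_{N,s}:=\frac{P_s(\B)}{V_s(\B)}
=\frac4s\,\frac{\pi^{\frac N2}\,\Gamma(N-s)}{\Gamma(N)\,\Gamma(1-\frac s2)\,\Gamma(\frac{N-s}2)}.
\end{equation}
In \cite{BSZ26} this number is an upper bound for $\h(\B)$. We first show that it is the exact value.

\begin{theorem}\label{res:ball}
Let $N\ge2$ and $s\in(0,1)$. Then $\h(\B)=\lambda_{N,s}$. Moreover, there is $c=c(N,s)>0$ such that
\begin{equation}\label{eq:ball}
[u]_{W^{s,1}(\R^N)}\ge\lambda_{N,s}\int_{\B}\frac{|u|}{d_{\B}^s}\di x+c\,[u]_{W^{s,1}(\B)}
\quad\text{for all } u\in\mathcal W_0^{s,1}(\B),
\end{equation}
and the minimizers are exactly the non-zero multiples of $\one_{\B}$.
\end{theorem}

Our main result describes all the values of the constant on bounded convex sets.

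\begin{theorem}\label{res:main}
Let $N\ge2$ and $s\in(0,1)$. Every bounded open convex set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{eq:main}
2^{-s}\,\h(\mathbb H^N_+)<\h(\Omega)\le\h(\B),
\end{equation}
with equality on the right only if $\Omega$ is a ball. Conversely, each number in $(2^{-s}H_{N,s},\lambda_{N,s}]$ equals $\h(\Omega)$ for some ellipsoid $\Omega$.
\end{theorem}

Together with Lemma~\ref{res:gamma} below, this gives the dimension-free bounds
\[
2^{-s}<\frac{\h(\Omega)}{\h(\mathbb H^N_+)}<2^{-s^2}.
\]
Thus no bounded convex set has the constant of the half-space, for any $s$. The limit \eqref{eq:limit} is uniform in $\Omega$ and $N$, and the ratio tends uniformly to $1$ as $s\to0^+$.

The next result gives an exact formula for $s$ close to $1$. It also shows that the attainment question has a negative answer in general. We write $r_\Omega=\sup d_\Omega$ for the inradius.

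\begin{theorem}\label{res:attain}
\leavevmode
\begin{enumerate}
\item[(i)] Let $N\ge2$ and let $\Omega\subset\R^N$ be a bounded open convex set. There is $s_0<1$, depending only on $N$ and $r_\Omega/\diam\Omega$, such that
\[
\h(\Omega)=\frac{P_s(\Omega)}{V_s(\Omega)}\quad\text{for all } s\in(s_0,1).
\]
For such $s$, the minimizers are exactly the non-zero multiples of $\one_\Omega$.
\item[(ii)] For every $N\ge3$ and $s\in(0,1)$, there is a bounded open convex set $\Omega\subset\R^N$ such that $\h(\Omega)$ is not attained.
\end{enumerate}
\end{theorem}

\subsection{Geometrical approach}

As in \cite{BSZ26}, we bound $\h(\Omega)$ from above by $P_s(\Omega)/V_s(\Omega)$. The new ingredient is the solution of the shape optimization problem for this quotient, which needs neither convexity nor smoothness.

\begin{theorem}\label{res:geo}
Let $N\ge1$, $s\in(0,1)$ and let $\Omega\subsetneq\R^N$ be an open set with $V_s(\Omega)<\infty$. Then
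\begin{equation}\label{eq:geo}
P_s(\Omega)\le\lambda_{N,s}\int_\Omega\frac{\di x}{d_\Omega^s},
\end{equation}
with equality if and only if $\Omega$ is a ball.
\end{theorem}

The proof is by induction on $N$. We count the $(N-1)$-dimensional discs of a given radius that lie in some ball contained in $\Omega$. Their measure turns out to depend only on the distribution function of $d_\Omega$. This bounds the integral of $V_s$ over all hyperplane sections of $\Omega$ by a multiple of $V_s(\Omega)$, with no loss when $\Omega$ is a ball.

\begin{remark}[Fixed perimeter]
The closest inequality we know is that balls maximize $P_s$ at fixed classical perimeter $P$, proved in \cite{FI26,LYYYZ26} for $N=2$ and in \cite{X26a,X26b} in general. On convex sets, \eqref{eq:geo} is stronger. Indeed, $\{d_\Omega>t\}+t\B\subset\Omega$ for $0<t<r_\Omega$, so the Brunn--Minkowski inequality for surface area gives
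\[
P(\{d_\Omega>t\})^{\frac1{N-1}}\le P(\Omega)^{\frac1{N-1}}-t\,P(\B)^{\frac1{N-1}}.
\]
By the coarea formula, $V_s(\Omega)\le V_s(B)$ for a ball $B$ with $P(B)=P(\Omega)$, and \eqref{eq:geo} yields $P_s(\Omega)\le P_s(B)$. We do not use these works below.
\end{remark}

\subsection{The non-convex case}

Theorem~\ref{res:geo} extends the maximality of the ball to a class containing all bounded Lipschitz sets.

\begin{theorem}\label{res:nonconvex}
Let $N\ge2$, $s\in(0,1)$ and let $\Omega\subsetneq\R^N$ be an open set with $V_s(\Omega)<\infty$. Then $\h(\Omega)\le\h(\B)$, with equality only if $\Omega$ is a ball. If $\Omega$ is bounded and of class $C^1$, then $\h(\Omega)$ is attained.
\end{theorem}

The half-space shows that the assumption $V_s(\Omega)<\infty$ cannot be dropped. For $p>1$, we get the following uniform counterpart of \cite[Cor.~1.3]{BSZ26}.

\begin{corollary}\label{res:p}
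For each $s\in(0,1)$ there is $p_s\in(1,1/s)$, depending only on $s$, such that $\mathfrak h_{s,p}(\Omega)<\mathfrak h_{s,p}(\mathbb H^N_+)$ for all $p\in(1,p_s)$, all $N\ge2$ and all bounded Lipschitz open sets $\Omega\subset\R^N$.
\end{corollary}

We do not decide whether the ball is also a maximizer for $p>1$ and $sp<1$, nor whether $\h(\Omega)$ is attained for all $s$ on bounded planar convex sets with corners.

\section{Preliminaries}

\subsection{Fractional setting}

We abbreviate $[u]_A=[u]_{W^{s,1}(A)}$ and $[u]=[u]_{\R^N}$. On $\Sp$, we write $\mathrm d\theta$ for the surface measure and $\sigma$ for the uniform probability measure. We set $\omega_N=|\B|$. We will use the coarea formula $[u]_A=\int_\R[\one_{\{u>t\}}]_A\di t$ of Visintin \cite{V91}. For $x\in\Omega$, let
\[
\kappa_\Omega(x)=2\int_{\R^N\setminus\Omega}\frac{\di y}{|x-y|^{N+s}}.
\]
If $u$ vanishes outside $\Omega$, then
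\begin{equation}\label{eq:split}
[u]=[u]_\Omega+\int_\Omega\kappa_\Omega\,|u|\di x,
\qquad\text{and in particular}\qquad P_s(\Omega)=\int_\Omega\kappa_\Omega\di x.
\end{equation}
On bounded Lipschitz sets, $V_s(\Omega)<\infty$ and $\kappa_\Omega\ge c\,d_\Omega^{-s}$, so that $\h(\Omega)>0$. If $\Omega$ is convex, comparison with a supporting half-space and with the ball $B_{d_\Omega(x)}(x)$ gives
\begin{equation}\label{eq:kappa}
\frac{H_{N,s}}2\,d_\Omega^{-s}\le\kappa_\Omega\le\frac{2N\omega_N}s\,d_\Omega^{-s}.
\end{equation}
If $\Omega$ is convex and bounded, the classical coarea formula and the monotonicity of the perimeter of convex sets give, for Borel $F\ge0$,
\begin{equation}\label{eq:layers}
\int_\Omega F(d_\Omega)\di x\le P(\Omega)\int_0^{r_\Omega}F(t)\di t.
\end{equation}

Let $X(\Omega)$ be the Banach space of measurable functions that vanish outside $\Omega$ and have finite norm $[u]+\int_\Omega|u|\,d_\Omega^{-s}\di x$.

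\begin{lemma}\label{res:density}
Assume that $V_s(\Omega)<\infty$. Then $r_\Omega$ and $|\Omega|$ are finite, the sets $\{d_\Omega\ge a\}$ with $a>0$ are compact, and $C_0^\infty(\Omega)$ is dense in $X(\Omega)$. Hence $\h(\Omega)$ can be computed over $X(\Omega)$, and $X(\Omega)=\mathcal W_0^{s,1}(\Omega)$ if $\h(\Omega)>0$.
\end{lemma}

\begin{proof}
Write $d=d_\Omega$. If $d(x)=R>0$, then $d\le2R$ on $B_R(x)\subset\Omega$, so $V_s(\Omega)\ge2^{-s}\omega_NR^{N-s}$. Thus $r_\Omega<\infty$ and $|\Omega|\le r_\Omega^sV_s(\Omega)<\infty$. The set $\{d\ge a\}$ is bounded, since otherwise $\Omega$ would contain infinitely many disjoint balls of radius $a$.

Let $u\in X(\Omega)$ and $\eta_k=\min\{1,(2-kd)_+\}$. For $d(x)\le d(y)$,
\[
|(\eta_ku)(x)-(\eta_ku)(y)|\le\eta_k(y)\,|u(x)-u(y)|+|u(x)|\,\one_{\{d<2/k\}}(x)\min\{1,k|x-y|\}.
\]
The contribution of the first term to $[\eta_ku]$ tends to $0$ by dominated convergence. That of the second is at most
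\[
Ck^s\int_{\{0<d<2/k\}}|u|\di x\le2^sC\int_{\{0<d<2/k\}}|u|\,d^{-s}\di x\to0.
\]
So $(1-\eta_k)u\to u$ in $X(\Omega)$. These functions belong to $W^{s,1}(\R^N)$ and have compact support in $\Omega$, and it remains to mollify them.
\end{proof}

\subsection{Slicing formulas}

Let $N\ge2$ and $u_{y,\theta}(t)=u(y+t\theta)$. In polar coordinates,
\begin{equation}\label{eq:lines}
[u]=\int_{\Sp}\int_0^\infty\frac{\|u(\cdot+r\theta)-u\|_{L^1}}{r^{1+s}}\di r\di\theta
=\frac12\int_{\Sp}\int_{\theta^\perp}[u_{y,\theta}]_\R\di y\di\theta.
\end{equation}
The use of this identity for fractional Hardy inequalities is due to Loss and Sloane \cite{LS10}.

For $e\in\Sp$ and $t\in\R$, we regard $E_{e,t}=E\cap(te+e^\perp)$ as a subset of $\R^{N-1}$, and we compute $P_s(E_{e,t})$ and $V_s(E_{e,t})$ in that dimension. Both vanish for an empty section. The average over $e$ of the uniform probability measures on $\Sp\cap e^\perp$ is $\sigma$. Hence the first equality in \eqref{eq:lines} and Tonelli's theorem give
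\begin{equation}\label{eq:planes}
P_s(E)=c_N\int_{\Sp}\int_\R P_s(E_{e,t})\di t\di\sigma(e),
\qquad c_N=\frac{N\omega_N}{(N-1)\omega_{N-1}}.
\end{equation}
For a single direction $e$ and $|E|<\infty$, we have
\begin{equation}\label{eq:fourier}
P_s(E)\ge\frac{H_{N,s}}{H_{N-1,s}}\int_\R P_s(E_{e,t})\di t.
\end{equation}
Indeed, $|\one_E(x)-\one_E(y)|$ equals its square, so Plancherel's theorem and \eqref{eq:H} give
\[
P_s(E)=a_s\,H_{N,s}\int_{\R^N}|\xi|^s\,|\widehat{\one_E}(\xi)|^2\di\xi,
\qquad a_s=\frac s2\int_0^\infty\frac{2-2\cos r}{r^{1+s}}\di r,
\]
with the unitary Fourier transform. To get \eqref{eq:fourier}, bound $|\xi|$ from below by the length of its projection on $e^\perp$ and apply Plancherel's theorem in the direction $e$.

\subsection{Properties of \texorpdfstring{$\lambda_{N,s}$}{lambda}}

\begin{lemma}\label{res:gamma}
We have $\lambda_{1,s}=2^{-s}H_{1,s}$, and $2^{-s}H_{N,s}<\lambda_{N,s}<2^{-s^2}H_{N,s}$ for $N\ge2$.
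\end{lemma}

\begin{proof}
By \eqref{eq:H}, \eqref{eq:lambda} and the duplication formula, $\lambda_{N,s}/H_{N,s}=2^{-s}\,\Pi_1/\Pi_N$, where
\[
\Pi_n=\frac{\Gamma(\frac n2)\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{n+s}2)\,\Gamma(\frac{n+1-s}2)}
=\prod_{k=0}^\infty\left(1+\frac{s(1-s)}{(n+2k)(n+2k+1)}\right)
\]
by Euler's product for $\Gamma$. Thus $1<\Pi_N<\Pi_1$ for $N\ge2$. Finally, $\Pi_1\le2^{s(1-s)}$ because $\sum_{k\ge0}\frac1{(2k+1)(2k+2)}=\log2$.
\end{proof}

\subsection{Deformation and localization}

If $\Phi$ is a bijection of $\R^N$ and both $\Phi$ and $\Phi^{-1}$ are $L$-Lipschitz, then a change of variables gives
\begin{equation}\label{eq:bilip}
L^{-4N-2s}\,\h(\Omega)\le\h(\Phi(\Omega))\le L^{4N+2s}\,\h(\Omega).
\end{equation}
Here we use that, by mollification, compactly supported Lipschitz functions are admissible.

\begin{lemma}\label{res:slab}
Let $N\ge2$ and $\Sigma=\{x\in\R^N:|x_1|<1\}$. If $d_{\Omega_j}\to d_\Sigma$ locally uniformly in $\Sigma$, then $\limsup_j\h(\Omega_j)\le2^{-s}H_{N,s}$.
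\end{lemma}

\begin{proof}
Each $u\in C_0^\infty(\Sigma)$ belongs to $C_0^\infty(\Omega_j)$ for large $j$, so $\limsup_j\h(\Omega_j)\le\h(\Sigma)$. For test functions $u(x)=\psi(x_1)\varphi(x_2,\dots,x_N)$, \cite[Lem.~4.2]{BSZ26} gives
\[
[u]\le C_{N,s}\|\varphi\|_{L^1}[\psi]_\R+C\|\psi\|_{L^1}[\varphi]_{\R^{N-1}}.
\]
Replace $\varphi$ with $\varphi(\cdot/k)$, let $k\to\infty$, and minimize over $\psi\in C_0^\infty((-1,1))$. By \eqref{eq:interval}, $\h(\Sigma)\le C_{N,s}\,2^{-s}H_{1,s}=2^{-s}H_{N,s}$.
\end{proof}

\begin{lemma}\label{res:local}
Let $\Omega\subset\R^N$ be a bounded open set of class $C^1$, or a bounded interval if $N=1$. For each $\mu\in(0,H_{N,s})$ there is $C>0$ such that
\[
[u]\ge\mu\int_\Omega|u|\,d_\Omega^{-s}\di x-C\|u\|_{L^1}\quad\text{for all } u\in X(\Omega).
\]
\end{lemma}

\begin{proof}
By density, we can take $u\in C_0^\infty(\Omega)$. Given $\varepsilon>0$, cover $\partial\Omega$ with finitely many open sets $U_1,\dots,U_m$ such that $d_\Omega=d_{G_i}$ in $U_i$, where $G_i$ is a rotated epigraph of an $\varepsilon$-Lipschitz function (a half-line if $N=1$). By \eqref{eq:bilip}, $\h(G_i)\ge\mu$ if $\varepsilon$ is small.

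Choose non-negative $\eta_0\in C_0^\infty(\Omega)$ and $\eta_i\in C_0^\infty(U_i)$ with $\sum_{i=0}^m\eta_i\le1$, and with equality on $\overline\Omega$. Summing the inequalities
\[
|(\eta_iu)(x)-(\eta_iu)(y)|\le\eta_i(y)|u(x)-u(y)|+|u(x)||\eta_i(x)-\eta_i(y)|,
\]
we get $\sum_i[\eta_iu]\le[u]+C\|u\|_{L^1}$. Now $[\eta_iu]\ge\mu\int_\Omega\eta_i|u|\,d_\Omega^{-s}\di x$ for $i\ge1$, while $\eta_0\,d_\Omega^{-s}$ is bounded. The claim follows.
\end{proof}

\section{The geometrical approach}

In this section we prove Theorem~\ref{res:geo}.

\subsection{Unions of intervals}

We begin with an identity on the real line.

\begin{lemma}\label{res:union}
Let $q\colon\R\to\R$ be such that $q(t)-t^2$ is concave and $\{q>0\}$ is bounded. Put $\rho=\sqrt{q_+}$ and
\[
U=\{\tau\in\R:(\tau-t)^2<q(t)\text{ for some } t\in\R\}.
\]
Then $|U|=\int_{\{q>0\}}\max\{1,|\rho'|\}\di t$.
\end{lemma}

\begin{proof}
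The function $\rho$ is continuous on $\R$ and locally Lipschitz on $\{q>0\}$. For a component $J$ of $\{q>0\}$, the set $U_J=\bigcup_{t\in J}(t-\rho(t),t+\rho(t))$ is an interval containing $J$, and $U$ is the union of the sets $U_J$. This union is disjoint. Indeed, for fixed $\tau$, the function $q(t)-(t-\tau)^2$ is concave, so the set where it is positive is an interval contained in $\{q>0\}$.

We can thus work on one component $J=(\alpha,\beta)$. Since
\[
\max\{1,|\rho'|\}=1+(\rho'-1)_++(-\rho'-1)_+,
\]
by reflection it is enough to show that $\alpha-\inf U_J=\int_J(\rho'-1)_+\di t$. With $\psi(t)=\rho(t)-t$, this reads
\begin{equation}\label{eq:psi}
\max_{[\alpha,\beta]}\psi-\psi(\alpha)=\int_J(\psi')_+\di t.
\end{equation}
The inequality $\le$ is clear. For the converse, let $t_0\in J$ satisfy $\psi'(t_0)>0$, so that $q'(t_0)>2\rho(t_0)$. By concavity, for $t\le t_0$,
\[
q(t)\le q(t_0)+q'(t_0)(t-t_0)+(t-t_0)^2\le\big(\rho(t_0)+t-t_0\big)^2.
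\]
The choice $t=t_0-\rho(t_0)$ shows that $\alpha\ge t_0-\rho(t_0)$. Taking square roots, we then find $\psi\le\psi(t_0)$ on $[\alpha,t_0]$. Hence the non-decreasing function $\Psi(t)=\max_{[\alpha,t]}\psi$ agrees with $\psi$ on $\{\psi'>0\}$, and $\Psi'=\psi'$ a.e.\ on this set. Therefore
\[
\int_J(\psi')_+\di t\le\int_J\Psi'\di t\le\Psi(\beta)-\Psi(\alpha),
\]
which proves \eqref{eq:psi}.
\end{proof}

\subsection{Hyperplane sections}

Let $N\ge2$. For $e\in\Sp$, define
\[
d_{\Omega,e}(x)=\operatorname{dist}\big(x,(x+e^\perp)\setminus\Omega\big)\in[0,\infty].
\]
So $d_{\Omega,e}(x)>a$ means that $\Omega$ contains the closed disc of center $x$ and radius $a$ orthogonal to $e$. This is an open condition on $(x,e)$. We also set
\[
\phi(t)=\int_{\Sp}\max\left\{1,\frac{|\theta_N|}{\sqrt{1-t^2}}\right\}\di\sigma(\theta)\quad\text{for } 0\le t<1,
\qquad\phi(t)=0\quad\text{for } t\ge1.
\]

\begin{proposition}\label{res:discs}
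If $V_s(\Omega)<\infty$, then
\begin{equation}\label{eq:discs}
\int_{\Sp}|\{d_{\Omega,e}>a\}|\di\sigma(e)\ge\int_\Omega\phi\left(\frac a{d_\Omega}\right)\di x
\quad\text{for all } a>0.
\end{equation}
If $\Omega$ is a ball, then equality holds for all $a>0$.
\end{proposition}

\begin{proof}
Write $d=d_\Omega$. The function $d(x)^2-|x|^2=\inf_{z\notin\Omega}(|z|^2-2x\cdot z)$ is concave on $\R^N$. Hence, for $y\in e^\perp$, Lemma~\ref{res:union} applies to $q(t)=d(y+te)^2-a^2$. Call $U_y$ the corresponding set. If $\tau\in U_y$, then for some $t$
\begin{equation}\label{eq:inball}
\sqrt{a^2+(\tau-t)^2}<d(y+te).
\end{equation}
The closed disc of center $y+\tau e$ and radius $a$ orthogonal to $e$ then lies in the open ball of center $y+te$ and radius $d(y+te)$, and so in $\Omega$. Integrating over $y$, we obtain
\begin{equation}\label{eq:onedir}
|\{d_{\Omega,e}>a\}|\ge\int_{e^\perp}|U_y|\di y
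=\int_{\{d>a\}}\max\left\{1,\frac{|e\cdot\nabla d|}{\sqrt{1-a^2/d^2}}\right\}\di x.
\end{equation}
Since $|\nabla d|=1$ a.e.\ in $\Omega$, the average of \eqref{eq:onedir} over $e$ is \eqref{eq:discs}.

Now let $\Omega=B_R(0)$ and $d_{\Omega,e}(y+\tau e)>a$, that is, $m:=\sqrt{(|y|+a)^2+\tau^2}<R$. For $t=\tau|y|/(|y|+a)$ we have
\[
|y+te|+\sqrt{a^2+(\tau-t)^2}=\frac{|y|\,m}{|y|+a}+\frac{a\,m}{|y|+a}=m<R.
\]
This is \eqref{eq:inball}, so $\tau\in U_y$ and \eqref{eq:onedir} is an equality.
\end{proof}

\subsection{Proof of Theorem~\ref{res:geo}}

\begin{proof}[Proof of Theorem~\ref{res:geo}]
If $N=1$, the components $I_j$ of $\Omega$ are bounded intervals. On $I_j$ we have $d_\Omega=d_{I_j}$ and $\kappa_\Omega\le\kappa_{I_j}$, with strict inequality if there is a second component. Thus
\[
P_s(\Omega)\le\sum_jP_s(I_j)=\lambda_{1,s}\sum_jV_s(I_j)=\lambda_{1,s}V_s(\Omega),
\]
with equality exactly when $\Omega$ is an interval.

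Let $N\ge2$ and assume the theorem in dimension $N-1$. Since $1\le\phi(t)\le(1-t^2)^{-1/2}$ on $[0,1)$, the integral
\[
\gamma=s\int_0^\infty\frac{1-\phi(t)}{t^{1+s}}\di t
\]
converges absolutely. For each $e$, the layer-cake formula gives
\[
\int_\R V_s(\Omega_{e,t})\di t=\int_\Omega d_{\Omega,e}^{-s}\di x
=s\int_0^\infty\frac{|\Omega|-|\{d_{\Omega,e}>a\}|}{a^{1+s}}\di a.
\]
By \eqref{eq:discs} and Fubini's theorem, which applies because $V_s(\Omega)<\infty$,
\begin{equation}\label{eq:sections}
\int_{\Sp}\int_\R V_s(\Omega_{e,t})\di t\di\sigma(e)
\le s\int_0^\infty\int_\Omega\frac{1-\phi(a/d_\Omega)}{a^{1+s}}\di x\di a=\gamma\,V_s(\Omega).
\end{equation}
Almost every section thus has finite measure and finite $V_s$. By \eqref{eq:planes} and the inductive assumption,
\begin{equation}\label{eq:chain}
P_s(\Omega)\le c_N\lambda_{N-1,s}\int_{\Sp}\int_\R V_s(\Omega_{e,t})\di t\di\sigma(e)\le c_N\lambda_{N-1,s}\,\gamma\,V_s(\Omega).
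\end{equation}
For a ball, both inequalities are equalities, since its non-empty sections are balls and \eqref{eq:discs} is an equality. Therefore $c_N\lambda_{N-1,s}\gamma=\lambda_{N,s}$, and \eqref{eq:geo} follows.

Suppose that equality holds in \eqref{eq:geo}. From the first step in \eqref{eq:chain}, almost every section is empty or a ball. From the second, \eqref{eq:discs} is an equality for a.e.\ $a$. Its right-hand side vanishes for $a>r_\Omega$, so almost all these balls have radius at most $r_\Omega$.

If two points of $\Omega$ were at distance greater than $2r_\Omega$, we could choose a hyperplane through both. All nearby hyperplanes would then cut $\Omega$ in sets of diameter greater than $2r_\Omega$, a contradiction. Hence $\diam\Omega\le2r_\Omega$. The open set $\Omega$ contains a ball of radius $r_\Omega$, so it coincides with this ball.
\end{proof}

In particular, $\one_\Omega\in X(\Omega)$, and Lemma~\ref{res:density} gives the following consequence.

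\begin{corollary}\label{res:upper}
If $V_s(\Omega)<\infty$, then $\h(\Omega)\le P_s(\Omega)/V_s(\Omega)\le\lambda_{N,s}$. The second inequality is strict unless $\Omega$ is a ball.
\end{corollary}

\section{Proofs of the results}

\subsection{Proof of Theorem~\ref{res:ball}}

Write $B_R=B_R(0)$. We need an estimate for
\[
I_R(x)=\int_{\partial B_R}\frac{\di\mathcal H^{N-1}(z)}{|x-z|^{N+s}},\qquad|x|<R.
\]

\begin{lemma}\label{res:kernel}
For $N\ge2$, there is $M=M(N,s)$ such that $C_{N,s}\le(R-|x|)^{1+s}I_R(x)\le M$.
\end{lemma}

\begin{proof}
We can assume that $R=1$ and $x=re_N$ with $r\in[0,1)$. Parametrize the sphere as $z=x+\rho(\theta)\theta$ with $\rho(\theta)>0$. Then $\mathrm d\mathcal H^{N-1}(z)=\rho^{N-1}a^{-1}\di\theta$, where $a(\theta)=\theta\cdot z$ is half the length of the chord through $x$ in direction $\theta$. Since $a$ is even and $\rho(\theta)\rho(-\theta)=1-r^2$,
\[
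I_1(x)=\int_{\Sp}\frac{\rho^{-1-s}}a\di\theta=\frac{m(r)}{(1-r^2)^{1+s}},
\]
where
\[
m(r)=\int_{\Sp}\frac{\rho^{1+s}}a\di\theta=\int_{\partial B_1}|re_N-z|^{2+s-N}\di\mathcal H^{N-1}(z).
\]
For $|z|=1$ we have
\begin{equation}\label{eq:dist}
|re_N-z|^2=(1-r)^2+r|e_N-z|^2\ge\frac{(1+r)^2}4\,|e_N-z|^2.
\end{equation}
By dominated convergence, the last expression for $m$ is continuous on $[0,1]$. This gives the upper bound. For $r=1$, the sphere is parametrized by a hemisphere, with $\rho=2a=2|\theta_N|$. Hence $m(1)=2^{1+s}C_{N,s}$.

If $N\ge3$, then $|x|^{2+s-N}$ is superharmonic away from the origin, and the minimum principle gives $m(r)\ge m(1)$. If $N=2$, then $m(r)\ge(\frac{1+r}2)^sm(1)$ by \eqref{eq:dist}. In both cases $m(r)\ge(1+r)^{1+s}C_{N,s}$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:ball}]
For $|x|<R$, let
\[
f_R(x)=\lambda_{N,s}(R-|x|)^{-s}-\kappa_{B_R}(x).
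\]
By scaling and \eqref{eq:split}, $\int_{B_R}f_R\di x=0$. Since $\partial_R\kappa_{B_R}=-2I_R$,
\[
\partial_Rf_R(x)=2I_R(x)\left(1-\frac{s\lambda_{N,s}}{2(R-|x|)^{1+s}I_R(x)}\right).
\]
By Lemmas~\ref{res:kernel} and~\ref{res:gamma}, the last fraction lies between $s\lambda_{N,s}/(2M)>0$ and $2\lambda_{N,s}/H_{N,s}<2$. So there is $\beta=\beta(N,s)\in(0,1)$ such that $|\partial_Rf_R|\le2\beta I_R$. Integrating in $R$,
\begin{equation}\label{eq:slide}
|f_R-f_r|\le\beta\,(\kappa_{B_r}-\kappa_{B_R})\quad\text{in } B_r,\text{ for } 0<r<R.
\end{equation}

We claim that
\begin{equation}\label{eq:annuli}
\left|\int_Af_R\di x\right|\le\beta\,[\one_A]_{B_R}
\end{equation}
for all $R>0$ and all radial sets $A\subset B_R$ such that the radial profile of $\one_A$ has finitely many jumps in $(0,R)$. We argue by induction on the number of jumps, ignoring null sets. If there is no jump, both sides vanish. Otherwise, let $r$ be the largest jump. Neither side of \eqref{eq:annuli} changes when $A$ is replaced with $B_R\setminus A$, so we can assume $A\subset B_r$. As a subset of $B_r$, the set $A$ has one jump fewer. By the inductive assumption and \eqref{eq:slide},
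\[
\left|\int_Af_R\di x\right|\le\beta\,[\one_A]_{B_r}+\beta\int_A(\kappa_{B_r}-\kappa_{B_R})\di x=\beta\,[\one_A]_{B_R}.
\]
This proves the claim.

Let $u\in C_0^\infty(\B)$ and let $v$ be the average of $|u|$ over all rotations. Then $[v]_{\B}\le[u]_{\B}$ by convexity. The radial profile of $v$ is Lipschitz, so it takes almost every value finitely many times. Hence \eqref{eq:annuli} applies to $\{v>t\}$ for a.e.\ $t>0$, and
\[
\int_{\B}f_1|u|\di x=\int_{\B}f_1v\di x=\int_0^\infty\int_{\{v>t\}}f_1\di x\di t\le\beta\,[v]_{\B}\le\beta\,[u]_{\B}.
\]
By \eqref{eq:split}, this is \eqref{eq:ball} with $c=1-\beta$. It extends by density to $\mathcal W_0^{s,1}(\B)=X(\B)$. This space contains $\one_{\B}$, whose quotient is $\lambda_{N,s}$. Finally, any minimizer has $[u]_{\B}=0$, so it is constant in $\B$.
\end{proof}

\subsection{Proof of Theorem~\ref{res:main}}

\begin{proof}[Proof of Theorem~\ref{res:main}]
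The upper bound and its equality case follow from Corollary~\ref{res:upper} and Theorem~\ref{res:ball}.

\smallskip
\textit{Proof of the lower bound.}
Write $d=d_\Omega$, $D=\diam\Omega$ and $\lambda_*=2^{-s}H_{N,s}=\lambda_{1,s}C_{N,s}$, and assume that $B_r(0)\subset\Omega$. Here $c,C>0$ may depend on $\Omega$ and $s$. For $x\in\Omega$, let $\delta(x,\theta)$ be the distance from $x$ to the nearer end of the chord of $\Omega$ through $x$ in direction $\theta$. If $\nu$ is the direction from $x$ to a nearest boundary point, then by convexity
\[
\delta(x,\theta)^{-s}\ge\max\{|\theta\cdot\nu|^s\,d(x)^{-s},\,D^{-s}\}.
\]
The directions with $|\theta\cdot\nu|\le d(x)/(2D)$ have measure at least $c\,d(x)$. For them, the second entry of the maximum exceeds the first by at least $(1-2^{-s})D^{-s}$. Applying \eqref{eq:interval} on each line in \eqref{eq:lines}, we get
\begin{equation}\label{eq:A}
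[u]\ge\frac{\lambda_{1,s}}2\int_\Omega|u|\int_{\Sp}\delta^{-s}\di\theta\di x\ge\int_\Omega|u|\,(\lambda_*d^{-s}+c\,d)\di x
\end{equation}
for all $u\in C_0^\infty(\Omega)$.

To gain also near the boundary, fix $\mu\in(\lambda_{1,s},H_{1,s})$. By Lemma~\ref{res:local} and scaling,
\[
[v]_\R\ge\int_I|v|\,(\mu\,d_I^{-s}-C)\di t
\]
for all bounded intervals $I$ with $|I|\ge r$ and all $v\in C_0^\infty(I)$. We use this on the chords meeting $B_{r/2}(0)$, which have length at least $r$, and \eqref{eq:interval} on the others. For each $x\in\Omega$, the directions of the former chords through $x$ form a set of measure at least $c$. The integral of $|\theta\cdot\nu|^s$ over this set is therefore bounded below, uniformly in $x$. Thus
\begin{equation}\label{eq:B}
[u]\ge\int_\Omega|u|\,\big((\lambda_*+c)\,d^{-s}-C\big)\di x.
\end{equation}
Choose $d_0>0$ with $c\,d_0^{-s}=2C$, and then $t\in(0,1)$ with $(1-t)\,c\,d_0\ge tC$. Add \eqref{eq:A} and \eqref{eq:B} with weights $1-t$ and $t$. Considering the regions $\{d\le d_0\}$ and $\{d>d_0\}$ separately, we obtain $\h(\Omega)\ge\lambda_*+tc/2$.

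\smallskip
\textit{Proof of the converse.}
For $L\ge1$, let $E_L=\{x_1^2+L^{-2}(x_2^2+\dots+x_N^2)<1\}$. By \eqref{eq:bilip}, the function $L\mapsto\h(E_L)$ is continuous. It equals $\lambda_{N,s}$ at $L=1$. By Lemma~\ref{res:slab} and the lower bound, it tends to $\lambda_*$ as $L\to\infty$. So it takes all values in $(\lambda_*,\lambda_{N,s}]$.
\end{proof}

\subsection{Proof of Theorem~\ref{res:attain}}

We write $u_Q$ for the mean of $u$ on $Q$. For part (i) we use the Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite[Th.~1]{BBM02}: if $Q$ is a cube of side $\ell$ and $s\in[\frac12,1)$, then
\begin{equation}\label{eq:bbm}
\int_Q|u-u_Q|\di x\le C(N)\,(1-s)\,\ell^s\,[u]_Q.
\end{equation}
We apply it along chains of cubes, as is standard for weighted Poincar\'e inequalities. The required control on the weight comes from Theorem~\ref{res:geo}.

\begin{proof}[Proof of Theorem~\ref{res:attain}(i)]
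We can assume that $\diam\Omega=1$, that $B_r(0)\subset\Omega$ with $r=r_\Omega$, and that $s\in[\frac12,1)$. In this proof, $C$ depends only on $N$ and $r$. Put
\[
d=d_\Omega,\qquad\lambda=P_s(\Omega)/V_s(\Omega),\qquad f=\lambda\,d^{-s}-\kappa_\Omega,
\]
so that $\int_\Omega f\di x=0$.

\smallskip
\textit{Step 1.} We prove that
\begin{equation}\label{eq:carleson}
\int_{\Omega\cap B_\rho(y)}|f|\di x\le C\rho^N\,d(y)^{-s}\quad\text{for all } y\in\Omega\text{ and }\rho>0.
\end{equation}
For a bounded open convex set $K$, the function $g_K=\kappa_K-\frac12H_{N,s}\,d_K^{-s}$ is non-negative by \eqref{eq:kappa}. By Theorem~\ref{res:geo}, Lemma~\ref{res:gamma} and \eqref{eq:layers},
\begin{equation}\label{eq:g}
\int_Kg_K\di x\le\big(2^{-s^2}-\tfrac12\big)H_{N,s}V_s(K)\le C(1-s)V_s(K)\le C(\diam K)^{N-s}.
\end{equation}
The choice $K=\Omega$ gives $0\le\lambda-\frac12H_{N,s}\le C(1-s)$. Hence
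\[
|f|\le g_\Omega+C(1-s)\,d^{-s}\le C\,d^{-s},
\]
which proves \eqref{eq:carleson} for $\rho\le d(y)/2$. If $\rho>d(y)/2$, take $K=\Omega\cap B_{4\rho}(y)$. On $\Omega\cap B_\rho(y)$ we have $d\le3\rho$, so that $d_K=d$ and $g_\Omega\le g_K$ there. By \eqref{eq:g},
\[
\int_{\Omega\cap B_\rho(y)}|f|\di x\le\int_Kg_K\di x+C(1-s)V_s(K)\le C\rho^{N-s}\le C\rho^N\,d(y)^{-s}.
\]

\smallskip
\textit{Step 2.} Let $Q\subset B_{r/2}(0)$ be an open cube of side $r/\sqrt N$ centered at $0$. For $x\in\Omega$ and $j\ge0$, put $Q_j(x)=(1-\tau^j)x+\tau^jQ$. We fix $\tau=\tau(N,r)\in(0,1)$ so close to $1$ that $|Q_j(x)\cap Q_{j+1}(x)|\ge\frac12|Q_j(x)|$ for all $x$ and $j$. Since $d$ is concave in $\Omega$,
\begin{equation}\label{eq:cubes}
y\in Q_j(x)\quad\Longrightarrow\quad|x-y|<\tau^j\ \text{ and }\ d(y)\ge\tau^jr/2.
\end{equation}
Let $u\in C_0^\infty(\Omega)$, $v=|u|$ and $w(y)=\int_\Omega|v(y)-v(z)|\,|y-z|^{-N-s}\di z$. We compare the means of $v$ on two consecutive cubes with its mean on their intersection. By \eqref{eq:bbm},
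\[
|v(x)-v_Q|\le\sum_{j\ge0}|v_{Q_{j+1}(x)}-v_{Q_j(x)}|\le C(1-s)\sum_{j\ge0}\tau^{j(s-N)}\int_{Q_j(x)}w\di y.
\]
Multiply by $|f(x)|$, integrate, and use \eqref{eq:cubes} and \eqref{eq:carleson}. Since $f$ has mean zero,
\[
\int_\Omega fv\di x\le C(1-s)\int_\Omega w(y)\sum_{j\,:\,\tau^j\le2d(y)/r}\left(\frac{\tau^j}{d(y)}\right)^s\di y\le C(1-s)\,[u]_\Omega.
\]
By \eqref{eq:split}, we conclude that
\[
[u]\ge\lambda\int_\Omega|u|\,d^{-s}\di x+\big(1-C(1-s)\big)[u]_\Omega.
\]
This extends by density to $X(\Omega)$, which contains $\one_\Omega$. The statement follows whenever $C(1-s)<1$.
\end{proof}

For part (ii), we modify a thin double cone infinitely many times. Each modification lowers the constant by an amount much larger than the size of the modification.

\begin{proof}[Proof of Theorem~\ref{res:attain}(ii)]
\textit{Step 1: the initial set.}
Write $x=(x',x_N)$. For $\varepsilon>0$, let
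\[
g_0(x)=|x'|+\varepsilon|x_N|,\qquad\ell(x)=|x_1|+\varepsilon x_N,\qquad\Omega_0=\{g_0<1\},\qquad W=\{\ell<1\}.
\]
The horizontal sections of $\Omega_0$ are balls, and their distance function is $1-g_0=\sqrt{1+\varepsilon^2}\,d_{\Omega_0}$. By the coarea formula, \eqref{eq:fourier} and Theorem~\ref{res:ball} in dimension $N-1\ge2$,
\[
\h(\Omega_0)\ge(1+\varepsilon^2)^{-s/2}\,\frac{\lambda_{N-1,s}}{H_{N-1,s}}\,H_{N,s}.
\]
Here $\lambda_{N-1,s}/H_{N-1,s}>2^{-s}$ by Lemma~\ref{res:gamma}, whereas $\limsup_{\varepsilon\to0^+}\h(W)\le2^{-s}H_{N,s}$ by Lemma~\ref{res:slab}. So we can fix $\varepsilon$ with $\h(W)<\h(\Omega_0)$. We also fix a strictly decreasing sequence $(h_k)_{k\ge0}$ with $h_0=\h(\Omega_0)$ and with limit $h_\infty>\h(W)$.

\smallskip
\textit{Step 2: one modification.}
Let $v=e_N/\varepsilon$. Then $\ell(v)=1$, and $W$ is invariant under dilations centered at $v$. We call $g$ \emph{admissible} if it is convex, positively $1$-homogeneous, positive away from $0$, and satisfies $g\ge g(v)\,\ell$. The function $g_0$ is admissible.

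Let $g$ be admissible, $\eta>0$ and $\h(W)<h<\h(\{g<1\})$. We claim that there is an admissible $\hat g$ such that
\begin{equation}\label{eq:step}
g\le\hat g\le(1+\eta)\,g\quad\text{and}\quad\h(\{\hat g<1\})=h.
\end{equation}
The function $\tilde g=\max\{g,(1+\eta)g(v)\ell\}$ is admissible and lies between $g$ and $(1+\eta)g$. The set $\{\tilde g<1\}$ is contained in the wedge $W/\tilde g(v)$, and coincides with it near $v/\tilde g(v)$. Shrinking test functions of the wedge toward this point, we find $\h(\{\tilde g<1\})\le\h(W)$.

For $t\in[0,1]$, the function $G_t=(1-t)g+t\tilde g$ is admissible. The map
\[
x\mapsto\frac{G_t(x)}{G_{t'}(x)}\,x=x+(t-t')\,\frac{\tilde g(x)-g(x)}{G_{t'}(x)}\,x,
\]
extended by $0$ at the origin, sends $\{G_t<1\}$ onto $\{G_{t'}<1\}$. It differs from the identity by a map with Lipschitz constant $O(|t-t'|)$. By \eqref{eq:bilip}, $t\mapsto\h(\{G_t<1\})$ is continuous, and \eqref{eq:step} follows from the intermediate value theorem.

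\smallskip
\textit{Step 3: iteration.}
Suppose that $g_k$ is admissible and that $\Omega_k=\{g_k<1\}$ has constant $h_k$. Pick $u_k\in C_0^\infty(\Omega_k)$ whose Hardy quotient in $\Omega_k$ is less than $h_k+2^{-k}$. Then choose $\delta_k\in(0,1)$ so small that
\[
\operatorname{supp}u_k\subset(1+\delta_k)^{-1}\Omega_k,\qquad\delta_k^{1-s}\le(h_k-h_\infty)^2,
\]
and, if $k\ge1$, $(1+\delta_k)^2\le1+\delta_{k-1}$. By Step~2, there is an admissible $g_{k+1}$ such that $g_k\le g_{k+1}\le(1+\delta_k)^{1/2}g_k$ and $\h(\{g_{k+1}<1\})=h_{k+1}$.

The limit $g_\infty=\lim_kg_k$ satisfies $g_k\le g_\infty\le(1+\delta_k)g_k$. So $\Omega=\{g_\infty<1\}$ is a bounded open convex set with
\[
\Omega\subset\Omega_k\subset(1+\delta_k)\,\Omega,
\qquad\text{and hence}\qquad
d_\Omega\le d_{\Omega_k}\le d_\Omega+C\delta_k\quad\text{in }\Omega,
\]
where $C$ does not depend on $k$. Since $u_k\in C_0^\infty(\Omega)$ for all $k$, we get $\h(\Omega)\le h_\infty$.

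Assume that $\h(\Omega)$ is attained by $u$. By the coarea formula, some superlevel set $E$ of $|u|$ satisfies $P_s(E)\le h_\infty m$, where $m=\int_Ed_\Omega^{-s}\di x>0$. By \eqref{eq:layers},
\[
m-\int_Ed_{\Omega_k}^{-s}\di x\le P(\Omega)\int_0^\infty\big(t^{-s}-(t+C\delta_k)^{-s}\big)\di t=C'\delta_k^{1-s}.
\]
Using $\one_E\in X(\Omega_k)$ as a test function, we obtain $h_k(m-C'\delta_k^{1-s})\le h_\infty m$. Therefore
\[
(h_k-h_\infty)\,m\le C'h_0\,(h_k-h_\infty)^2\quad\text{for all } k.
\]
This is impossible, because $0<h_k-h_\infty\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{res:nonconvex}}

That a gap below the half-space constant yields a minimizer is a principle due to Marcus, Mizel and Pinchover \cite{MMP98}. See \cite{DT26} for the regional fractional inequality with $p=2$ and $s>\frac12$. In our case, the gap is always present.

\begin{proof}[Proof of Theorem~\ref{res:nonconvex}]
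The first statement follows from Corollary~\ref{res:upper} and Theorem~\ref{res:ball}. Let $\Omega$ be bounded and of class $C^1$. By Lemma~\ref{res:gamma}, we can fix $\mu$ with $\h(\Omega)<\mu<H_{N,s}$.

Take a minimizing sequence with $\int_\Omega|u_k|\,d_\Omega^{-s}\di x=1$. It is bounded in $W^{s,1}(\R^N)$ and supported in a bounded set, so a subsequence converges in $L^1$ and a.e.\ to some $u$. By Fatou's lemma, $u\in X(\Omega)$ and $m=\int_\Omega|u|\,d_\Omega^{-s}\di x\le1$. The Brezis--Lieb lemma \cite{BL83}, which in $L^1$ follows at once from dominated convergence, gives
\[
[u_k]=[u]+[u_k-u]+o(1),\qquad\int_\Omega|u_k-u|\,d_\Omega^{-s}\di x=1-m+o(1).
\]
Applying Lemma~\ref{res:local} to $u_k-u$ and passing to the limit, we get
\[
\h(\Omega)\ge[u]+\mu(1-m)\ge\h(\Omega)\,m+\mu(1-m).
\]
Hence $m=1$ and $u$ is a minimizer.
\end{proof}

\subsection{Proof of Corollary~\ref{res:p}}

\begin{proof}[Proof of Corollary~\ref{res:p}]
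Let $1<p<1/s$. By \cite[Cor.~3.2]{BSZ26}, $\mathfrak h_{s,p}(\Omega)\le\mathfrak h_{sp,1}(\Omega)$ for every open set $\Omega\subsetneq\R^N$. By \cite[Main Th.]{BBZ24}, $\mathfrak h_{s,p}(\mathbb H^N_+)=C_{N,sp}\Lambda_{s,p}$, where $\Lambda_{s,p}$ does not depend on $N$. Moreover, $\Lambda_{s,p}\to4/s$ as $p\to1^+$ by \cite[Lem.~2.2]{BSZ26}. Corollary~\ref{res:upper} and Lemma~\ref{res:gamma}, with $sp$ in place of $s$, give
\[
\frac{\mathfrak h_{s,p}(\Omega)}{\mathfrak h_{s,p}(\mathbb H^N_+)}\le2^{-(sp)^2}\,\frac4{sp\,\Lambda_{s,p}}.
\]
The right-hand side depends only on $s$ and $p$, and tends to $2^{-s^2}<1$ as $p\to1^+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBZ24} F.~Bianchi, L.~Brasco and A.~C.~Zagati, \emph{On the sharp Hardy inequality in Sobolev--Slobodecki\u{\i} spaces}, Math. Ann. \textbf{390} (2024), 493--555.

\bibitem{BSZ26} F.~Bianchi, G.~Stefani and A.~C.~Zagati, \emph{A geometrical approach to the sharp Hardy inequality in Sobolev--Slobodecki\u{\i} spaces}, Nonlinear Anal. (2026). Statements are numbered as in arXiv:2407.08373.

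\bibitem{BBM02} J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications}, J. Anal. Math. \textbf{87} (2002), 77--101.

\bibitem{BC18} L.~Brasco and E.~Cinti, \emph{On fractional Hardy inequalities in convex sets}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 4019--4040.

\bibitem{BL83} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{DT26} A.~Dieb and R.~Y.~Temgoua, \emph{Fractional Hardy inequalities on $C^{1,1}$ open sets}, preprint (2026), arXiv:2602.10463.

\bibitem{FI26} R.~L.~Frank and P.~Ivanisvili, \emph{Sharp comparison between the perimeter and its fractional analogue in two dimensions}, preprint (2026), arXiv:2609.14513.

\bibitem{G20} N.~Garofalo, \emph{On the best constant in the nonlocal isoperimetric inequality of Almgren and Lieb}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{31} (2020), 465--470.

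\bibitem{LYYYZ26} X.~Lin, D.~Yang, S.~Yang, W.~Yuan and Y.~Zhang, \emph{A sharp planar fractional isoperimetric inequality}, preprint (2026), arXiv:2609.19052.

\bibitem{LS10} M.~Loss and C.~Sloane, \emph{Hardy inequalities for fractional integrals on general domains}, J. Funct. Anal. \textbf{259} (2010), 1369--1379.

\bibitem{MMP98} M.~Marcus, V.~J.~Mizel and Y.~Pinchover, \emph{On the best constant for Hardy's inequality in $\mathbf R^n$}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3237--3255.

\bibitem{MS97} T.~Matskewich and P.~E.~Sobolevskii, \emph{The best possible constant in generalized Hardy's inequality for convex domain in $\mathbf R^n$}, Nonlinear Anal. \textbf{28} (1997), 1601--1610.

\bibitem{V91} A.~Visintin, \emph{Generalized coarea formula and fractal sets}, Japan J. Indust. Appl. Math. \textbf{8} (1991), 175--201.

\bibitem{X26a} \emph{Balls maximize fractional perimeter at fixed perimeter}, preprint (2026), arXiv:2612.14454.

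\bibitem{X26b} \emph{A sharp fractional perimeter inequality and a comparison of isoperimetric deficits}, preprint (2026), arXiv:2612.22544.

\end{thebibliography}

\end{document}
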